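\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ind}{\operatorname{ind}}

\title{A sharp minimality criterion for a nonlinear elliptic equation, and rigidity without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when all solutions of $\Delta u=-V_u(u,x)$ are globally minimising, in every dimension $n\ge2$, for potentials with $V_u$ and $V_{uu}$ bounded. This happens if and only if the operator $-\Delta-\sup_uV_{uu}$ is non-negative. In the plane we show that every non-zero compactly supported potential has unstable entire solutions of every sufficiently large slope. This removes the symmetry assumption from a rigidity theorem of Bialy and MacKay and answers their question on non-radial potentials. We also prove that a small periodic potential whose solutions foliate the torus by compact leaves for every rational slope is independent of $u$.
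\end{abstract}

\section{Introduction and main results}

Let $V(u,x)$ be a smooth function on $\R\times\R^n$, $n\ge2$. Our subject is the equation
\begin{equation}\label{eq}
\Delta u=-V_u(u,x)
\end{equation}
and the associated action
\begin{equation}\label{action}
I_\Omega(u)=\int_\Omega \tfrac12|\nabla u|^2-V(u,x)\,dx .
\end{equation}
A solution on a domain of $\R^n$ is \emph{minimising} if, on each smooth relatively compact subdomain $\Omega$, no function with the same boundary values has smaller action. It is \emph{stable} if
\[
Q_u(\xi)=\int|\nabla\xi|^2-V_{uu}(u(x),x)\,\xi^2\,dx\ge0
\]
for all test functions $\xi$. An unstable solution is not even a local minimum. The \emph{index} $\ind Q$ of a quadratic form is the supremum of the dimensions of the spaces of test functions on which it is negative definite. A solution defined on all of $\R^n$ is called \emph{entire}.

Bialy and MacKay \cite{BM} asked for which $V$ all solutions of (\ref{eq}) are minimising. The model for this question is Hopf rigidity. A Riemannian torus without conjugate points is flat \cite{Ho,BI}, and so is a compactly supported perturbation of the Euclidean metric without conjugate points \cite{GG,Cr}. Bialy and Polterovich \cite{BP} proved the counterpart for Newton's equations.

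Two main results on compactly supported $V$ were obtained in \cite{BM}. For $n\ge3$, all solutions are minimising if $V_{uu}$ is dominated by the Hardy potential, or by a function with small $L^{n/2}$ norm. For $n=2$, a non-zero \emph{radial} potential has a non-minimising radial solution, which may be singular at the origin. The non-radial case was left open, even for small perturbations of radial potentials. We know of no later progress on it; the recent problem list \cite{OP} refers only to \cite{BM} for compactly supported potentials.

There is a related question for periodic $V$, which comes from the theory of Moser \cite{Mo} and Bangert \cite{Ba}: if minimising solutions of every slope foliate $\T^{n+1}$, must $V_u$ vanish? It appears in \cite{BM} and again as Question 4 in Bialy's contribution to \cite{OP}. Its analogue for minimal hypersurfaces in Riemannian tori was recently answered in the negative by Nguyen \cite{Ng} and, independently, by Marques, Neves and Sun (see the account in \cite{Ng}).

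Our standing assumption is that \emph{$V_u$ and $V_{uu}$ are bounded}. It holds for compactly supported and for periodic potentials. Put
\[
U(x)=\sup_{u\in\R}V_{uu}(u,x),\qquad Q_U(\xi)=\int_{\R^n}|\nabla\xi|^2-U\xi^2\,dx .
\]
The function $U$ is bounded and lower semicontinuous. It is non-negative because $V_u$ is bounded. The first theorem answers the question of \cite{BM} completely in this class.

\begin{theorem}\label{T1}
For every $n\ge2$,
\begin{equation}\label{index}
\sup\{\ind Q_u:\ u\text{ an entire solution of polynomial growth}\}=\ind Q_U .
\end{equation}
Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] every solution of (\ref{eq}), on every domain, is minimising;
\item[(b)] every entire solution of polynomial growth is stable;
\item[(c)] $\int U\xi^2\,dx\le\int|\nabla\xi|^2\,dx$ for all $\xi\in C_c^\infty(\R^n)$.
\end{itemize}
\end{theorem}

The implication (c)$\Rightarrow$(a) is the argument of \cite{BM}, whose two hypotheses are sufficient conditions for (c). The converse and the formula (\ref{index}) are new.

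\begin{corollary}
Suppose that $n=2$, or that $n\ge2$ and $V$ is $\Z^n$-periodic in $x$. Then all solutions are minimising if and only if $V$ is concave in $u$. If $V$ is also bounded, this means $V_u\equiv0$.
\end{corollary}

In the plane, rigidity can already be detected on the solutions that replace the affine functions. Say that an entire solution on $\R^2$ has \emph{slope} $\alpha\in\R^2$ if, for some $b\in\R$,
\[
u(x)=\alpha\cdot x+b\log|x|+O(1)\qquad\text{as }|x|\to\infty .
\]

\begin{theorem}\label{T2}
Let $n=2$ and let $V\not\equiv0$ be compactly supported. There is $a\ge0$ such that for every $\alpha$ with $|\alpha|\ge a$, equation (\ref{eq}) has
\begin{itemize}
\item[(i)] an unstable entire solution of slope $\alpha$;
\item[(ii)] a non-minimising entire solution with $u-\alpha\cdot x$ bounded.
\end{itemize}
If $\int V\,du\,dx\ge0$, one can take $a=0$.
\end{theorem}

Two examples show the limits of these statements. For $n\ge3$ there is no bound, independent of $V$, on the degree of growth needed in Theorem \ref{T1} (Example \ref{E1}). In Theorem \ref{T2} one cannot always take $a=0$ (Example \ref{E2}).

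Neither proof uses a reduction to an ordinary differential equation or Hopf's Riccati argument. Theorem \ref{T1} rests on the fact that entire solutions are dense, for convergence in measure, among all measurable functions. For Theorem \ref{T2} we show that stability makes a renormalised action convex in the height of the solution, and we compare this action with its average over parallel planes.

Section 3 treats periodic potentials. There we answer the foliation question for small $V$, with an explicit threshold (Theorem \ref{T3}).

\section{Proof of Theorem \ref{T1}}

The theorem follows from an approximation lemma, which we prove afterwards.

\begin{lemma}\label{L1}
Let $D\subset\R^n$ be a closed cube, $f:D\to\R$ a measurable function and $\varepsilon>0$. There is an entire solution $u$ of (\ref{eq}), of polynomial growth, such that
\[
\big|\{x\in D:\ |u(x)-f(x)|>\varepsilon\}\big|<\varepsilon .
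\]
\end{lemma}

\begin{proof}[Proof of the theorem]
Since $Q_u\ge Q_U$, we have $\ind Q_u\le\ind Q_U$ for every solution. For the reverse inequality in (\ref{index}), let $E\subset C_c^\infty(\R^n)$ be a finite-dimensional space on which $Q_U$ is negative definite. Choose a cube $D$ containing the supports of all elements of $E$.

Enumerate the rationals as $r_1,r_2,\dots$, and let $f_k(x)$ be the first of $r_1,\dots,r_k$ at which $\max_{i\le k}V_{uu}(r_i,x)$ is attained. Then $f_k$ is measurable and takes finitely many values, and $V_{uu}(f_k(x),x)$ increases to $U(x)$. The function $V_{uu}$ is bounded, and uniformly continuous on compact sets. Hence Lemma \ref{L1} gives entire solutions $u_k$ of polynomial growth with
\[
\int_D|V_{uu}(u_k,x)-V_{uu}(f_k,x)|\,dx<1/k .
\]
Thus $V_{uu}(u_k,\cdot)\to U$ in $L^1(D)$, and $Q_{u_k}\to Q_U$ on $E$. For large $k$ the form $Q_{u_k}$ is negative definite on $E$. This proves (\ref{index}), and with it (b)$\Leftrightarrow$(c).

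The implication (a)$\Rightarrow$(b) is immediate. Finally assume (c), and let $u$ be a solution and $\xi\in H^1_0(\Omega)$. As in \cite{BM}, the equation and Taylor's formula give
\begin{align*}
I_\Omega(u+\xi)-I_\Omega(u)
&=\int_\Omega\tfrac12|\nabla\xi|^2-\big[V(u+\xi,x)-V(u,x)-V_u(u,x)\xi\big]\,dx\\
&\ge\tfrac12Q_U(\xi)\ge0 ,
\end{align*}
which is (a).
\end{proof}

We shall use the Runge--Walsh theorem \cite[\S2.6]{AG}: \emph{if $K\subset\R^n$ is compact and $\R^n\setminus K$ is connected, then every function harmonic near $K$ is a uniform limit on $K$ of harmonic polynomials.} The plan of combining a linear approximation theorem with a fixed point argument is borrowed from approximate controllability \cite{FPZ}.

\begin{proof}[Proof of Lemma \ref{L1}]
By the theorems of Lusin and Tietze we may assume that $f$ is continuous.

\emph{Step 1: a right inverse of $-\Delta$.} Let $\Gamma$ be the fundamental solution of $-\Delta$. For $|y|>1$ let $P_y(x)$ be the Taylor polynomial of degree two of $x\mapsto\Gamma(x-y)$ at $x=0$, and put $P_y=0$ for $|y|\le1$. Each $P_y$ is harmonic, and
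\[
|\Gamma(x-y)-P_y(x)|\le C|x|^3|y|^{-n-1}\qquad\text{for }|y|\ge2\max(|x|,1).
\]
So for $F\in L^\infty(\R^n)$ the function
\[
GF(x)=\int_{\R^n}\big(\Gamma(x-y)-P_y(x)\big)F(y)\,dy
\]
is well defined, and
\[
-\Delta GF=F,\qquad |GF(x)|\le C\|F\|_\infty(1+|x|)^3 .
\]
Let $\mathcal K$ be the closure of $\{GF:\|F\|_\infty\le\|V_u\|_\infty\}$ in $C(\R^n)$, with the topology of locally uniform convergence. By interior gradient estimates, the elements of $\mathcal K$ are uniformly bounded and uniformly Lipschitz on each ball. Hence $\mathcal K$ is compact and convex.

\emph{Step 2: a harmonic correction.} The functions $f-z$, $z\in\mathcal K$, are equicontinuous on $D$ and bounded there by some $A>0$. Divide $D$ into finitely many cubes, on each of which all these functions oscillate by at most $\varepsilon/2$. Shrink the cubes slightly about their centres $x_1,\dots,x_N$. This gives disjoint closed cubes $D_1,\dots,D_N$ with
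\[
\big|D\setminus\textstyle\bigcup_jD_j\big|<\varepsilon .
\]
Because $n\ge2$, the complement of $\bigcup_jD_j$ is connected. The Runge--Walsh theorem gives harmonic polynomials $h_1,\dots,h_N$ with $|h_j-\delta_{ij}|\le\varepsilon/(2NA)$ on $D_i$ for all $i,j$. For $z\in\mathcal K$ set
\[
Hz=\sum_{j=1}^N\big(f(x_j)-z(x_j)\big)h_j .
\]
This is a harmonic polynomial which depends continuously on $z$. For $x\in D_i$,
\begin{equation}\label{close}
|z(x)+Hz(x)-f(x)|\le|(f-z)(x_i)-(f-z)(x)|+\varepsilon/2\le\varepsilon .
\end{equation}

\emph{Step 3: the fixed point.} Define $T:\mathcal K\to\mathcal K$ by
\[
Tz=G\big[V_u(z+Hz,\cdot)\big].
\]
If $z_k\to z$, then $Tz_k\to Tz$ pointwise by dominated convergence, and hence locally uniformly by equicontinuity. So $T$ is continuous, and it has a fixed point $z$ by the Schauder--Tychonoff theorem. The function $u=z+Hz$ has polynomial growth and satisfies $-\Delta u=V_u(u,x)$ on $\R^n$. It is smooth by elliptic regularity. By (\ref{close}), $|u-f|\le\varepsilon$ on $\bigcup_jD_j$.
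\end{proof}

\begin{proof}[Proof of the Corollary]
If $V$ is concave in $u$, then $U=0$ and (c) holds. Otherwise $U$ is positive on an open set. When $n=2$, there are test functions equal to $1$ on a given disc with arbitrarily small Dirichlet integral, so (c) fails. When $U$ is periodic, fix a non-zero test function $\xi$ and put $\xi_L(x)=\xi(x/L)$. For large $L$ we have $\int U\xi_L^2\ge cL^n$ with $c>0$, while $\int|\nabla\xi_L|^2=O(L^{n-2})$. So (c) fails again. The last assertion holds because a bounded concave function on $\R$ is constant.
\end{proof}

\begin{remark}
For $n\ge3$ let $S_n=\frac14n(n-2)|\mathbb S^n|^{2/n}$ be the sharp Sobolev constant \cite[\S8.3]{LL}. Condition (c) holds if $\|U\|_{n/2}\le S_n$. This is hypothesis (B) of \cite{BM}, in whose arXiv version the exponent $2/n$ is missing. Every non-negative $\chi\in C_c^\infty(\R^n)$ occurs as $U$: take $V=\varphi(u)\chi(x)$ with $\varphi\in C_c^\infty(\R)$ and $\max\varphi''=1$. So Theorem \ref{T1} shows that neither the Hardy constant nor the Sobolev constant can be increased in the results of \cite{BM}.
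\end{remark}

\begin{example}\label{E1}
\emph{For $n\ge3$ and any integer $d\ge2$ there is a compactly supported $V$ which has unstable entire solutions, although all entire solutions with $u=O(|x|^d)$ are minimising.}

Take $\varphi$ as above, and take a smooth $\chi\ge0$, supported in the unit ball $B$, so large that (c) fails for $U=\chi$. Put
\[
V(u,x)=\delta^2\varphi\Big(\frac{u-|x|^2}{\delta}\Big)\chi(x).
\]
Then $U=\chi$ for all $\delta>0$, so unstable entire solutions exist. Below, $C$ denotes constants which depend only on $n,\varphi,\chi$.

We have $|V_u|\le C\delta\,1_B$. So by Liouville's theorem, an entire solution $u=O(|x|^d)$ satisfies $|u-P|\le C\delta$ for some harmonic polynomial $P$ of degree at most $d$. Let $u+\xi$ minimise $I_\Omega$ over $u+H_0^1(\Omega)$. Then $|\Delta\xi|\le C\delta\,1_B$, and comparison with the Newton potential gives $|\xi|\le C\delta$. Therefore $-\Delta\xi=q\xi$, where $q=\int_0^1V_{uu}(u+t\xi,x)\,dt$ is bounded by $C$ and vanishes outside
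\[
Z=\{x\in B:\ |P(x)-|x|^2|\le C\delta\}.
\]
The polynomials $P-|x|^2$ have Laplacian $-2n$, so they stay away from zero in the space of polynomials of degree at most $d$. The unit sphere of this space is compact, and a non-zero polynomial vanishes only on a null set. It follows that $|Z|\to0$ as $\delta\to0$, uniformly in $P$. For small $\delta$ we get $\|q\|_{n/2}<S_n$, and then $\int|\nabla\xi|^2=\int q\xi^2$ forces $\xi=0$. Thus $u$ is minimising.
\end{example}

\section{Periodic potentials}

In this section $V$ is $\Z^{n+1}$-periodic. By the Corollary, $V_u\equiv0$ if all solutions are minimising. We now assume much less, namely that certain special solutions form foliations.

For $\alpha\in\mathbb Q^n$, a \emph{compact foliation of slope $\alpha$} is a family of entire solutions, called leaves, with the following properties. Their graphs are pairwise disjoint and cover $\R^{n+1}$. The family is invariant under $u\mapsto u(\cdot+j)+l$ for $(j,l)\in\Z^{n+1}$. For each leaf, $u-\alpha\cdot x$ is $q\Z^n$-periodic for some integer $q\ge1$.

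Write
\[
f=V_u=\sum_{\nu=(k,m)\in\Z^n\times\Z}\hat f(\nu)\,e^{2\pi i(k\cdot x+mu)},\qquad
A_s=\sum_{\nu\ne0}|\nu|^s|\hat f(\nu)|,
\]
where $|\nu|$ is the maximum norm. Note that $\hat f(k,0)=0$ for all $k$.

\begin{theorem}\label{T3}
Suppose that (\ref{eq}) has a compact foliation of every rational slope. If $A_{n+4}\le3^{-n-1}$, then $V_u\equiv0$.
\end{theorem}

The first-order obstruction used in the proof is classical; see \cite{AMS} for twist maps. To pass from it to a neighbourhood of the trivial potential we separate low and high frequencies and interpolate, as Avila, De Simoi and Kaloshin did for billiards \cite{ADK}.

\begin{proof}
Fix $k\in\Z^n$ and $m\ge1$, and consider the foliation of slope $\alpha=-k/m$. If $u$ is a leaf and $j\in\Z^n$, then $u(\cdot+mj)+k\cdot j$ is a leaf whose difference from $u$ is periodic with mean zero. The two leaves therefore meet, and so coincide. Hence $u-\alpha\cdot x$ is a function on $\R^n/m\Z^n$. We write $\langle\cdot\rangle$ for the average over this torus.

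Let $u_t$ be the leaf with $u_t(0)=t$. For each $x$ the map $t\mapsto u_t(x)$ is an increasing bijection of $\R$, hence continuous, and $u_{t+1}=u_t+1$. So $\langle u_t-\alpha\cdot x\rangle$ takes every real value. For each $\theta\in\R$ we obtain a leaf $u=\alpha\cdot x+\theta+v$ with $\langle v\rangle=0$. From $-\Delta v=f(u,x)$ we get
\[
\langle f(u,x)\rangle=0,\qquad \langle v^2\rangle^{1/2}\le\Big(\frac m{2\pi}\Big)^2\|f\|_\infty .
\]
Since $\|f\|_\infty\le A_0$ and $\|f_u\|_\infty\le2\pi A_1$, it follows that
\[
\big|\langle f(\alpha\cdot x+\theta,x)\rangle\big|\le\frac{m^2}{2\pi}A_0A_1\qquad\text{for all }\theta .
\]
The $m$-th Fourier coefficient of the function $\theta\mapsto\langle f(\alpha\cdot x+\theta,x)\rangle$ is $\hat f(k,m)$. As $f$ is real, we conclude that
\begin{equation}\label{quad}
|\hat f(\nu)|\le\frac{|\nu|^2}{2\pi}A_0A_1\qquad\text{for all }\nu .
\end{equation}

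Suppose that $A_0>0$. Put $s=n+4$ and $L=(2A_s/A_0)^{1/s}\ge1$. The terms with $|\nu|>L$ contribute at most $L^{-s}A_s=A_0/2$ to $A_0$, and there are at most $(3L)^{n+1}$ other terms. H\"older's inequality gives $A_1\le A_0^{1-1/s}A_s^{1/s}\le LA_0$. So by (\ref{quad}),
\[
\frac{A_0}2\le(3L)^{n+1}\,\frac{L^3A_0^2}{2\pi}=\frac{3^{n+1}}{\pi}A_sA_0 .
\]
Thus $A_s\ge\frac\pi2\,3^{-n-1}$, contrary to the hypothesis.
\end{proof}

\begin{remark}\label{R2}
Compactness of the leaves cannot be omitted, either here or in the question of \cite{BM,OP}. Take $V=-\frac\lambda2\sin^4\pi u$ with any $\lambda>0$. For $E\ge0$ and a unit vector $e$, the solutions of
\[
\nabla u=(2E+\lambda\sin^4\pi u)^{1/2}\,e
\]
solve (\ref{eq}) and form a smooth foliation of $\T^{n+1}$. They are minimising by Weierstrass' theorem on fields of extremals. Every slope occurs for some $E$ and $e$. For slope zero we have $E=0$, and the non-constant leaves are not compact.
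\end{remark}

\section{Rigidity in dimension two}

Let $n=2$, and let $V\not\equiv0$ be supported in $(-M,M)\times B$, where $B=\{|x|<R\}$. In this section $C$ and $C_1$ denote constants depending only on $V$, $M$ and $R$.

Let $X$ be the space of $w\in H^1_{\rm loc}(\R^2)$ with $\nabla w\in L^2(\R^2)$. Denote by $m(w)$ the mean of $w$ over $\partial B$, give $X$ the norm $(\|\nabla w\|_2^2+m(w)^2)^{1/2}$, and put $X_0=\ker m$. Stereographic projection identifies $X$ with $H^1(\mathbb S^2)$, and a point of $\mathbb S^2$ has zero capacity. Consequently $X$ embeds compactly in $L^p(B)$ for $p<\infty$, and
\begin{equation}\label{dense}
C_c^\infty(\R^2)\text{ is dense in }X .
\end{equation}
In particular, constants can be approximated by test functions. This is what distinguishes the plane.

For $\alpha\in\R^2$ define a $C^2$ functional on $X$ and a function on $\R$ by
\[
J(w)=\frac12\int_{\R^2}|\nabla w|^2dx-\int_BV(\alpha\cdot x+w,x)\,dx,\qquad
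S(c)=\min_{m(w)=c}J(w).
\]
The minimum is attained, by coercivity and weak lower semicontinuity. The function $S$ is Lipschitz because $V_u$ is bounded.

Let $K:L^2(B)\to X_0$ be the compact operator defined by $\int\nabla KF\cdot\nabla\xi=\int_BF\xi$ for $\xi\in X_0$. Explicitly,
\begin{equation}\label{K}
KF(x)=\frac1{2\pi}\int_B\log\frac{\max(|x|,R)}{|x-y|}\,F(y)\,dy .
\end{equation}
Indeed, the right side has mean zero on $\partial B$ and gradient $O(|x|^{-2})$, and its Laplacian is $-F+(\int F)\sigma$, where $\sigma$ is the uniform probability measure on $\partial B$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sup}
\|KF\|_{L^\infty(\R^2)}\le C\|F\|_{L^2(B)} .
\end{equation}

Write $w=c+v$ with $v\in X_0$, and put $F_w=V_u(\alpha\cdot x+w,x)$. Let $\Sigma$ be the set of $w$ at which $J'(w)$ vanishes on $X_0$, that is,
\[
\Sigma=\{c+v:\ v=KF_{c+v}\}.
\]
It contains the minimisers that define $S$. For $w\in\Sigma$ the function
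\begin{equation}\label{sol}
u=\alpha\cdot x+w-\frac{\int F_w\,dx}{2\pi}\,\log^+\frac{|x|}R
\end{equation}
agrees with $\alpha\cdot x+w$ on $B$ and satisfies $-\Delta u=F_w$. By (\ref{sup}), $|v|\le C_1$ on $\Sigma$. So $u$ is an entire solution of slope $\alpha$.

If $w\in\Sigma$ and $|c|\ge c_1:=|\alpha|R+M+C_1$, then $F_w=0$, and so $v=0$. Hence
\begin{equation}\label{far}
\Sigma\cap\{m=c\}=\{c\}\quad\text{and}\quad S(c)=0\qquad\text{for }|c|\ge c_1 .
\end{equation}

Two further properties of $S$ are needed.

\begin{lemma}\label{L2}
If every entire solution of slope $\alpha$ is stable, then $S$ is convex.
\end{lemma}

\begin{lemma}\label{L3}
The function $S$ does not vanish identically if $|\alpha|$ is sufficiently large. If $\int V\,du\,dx\ge0$, this holds for every $\alpha$.
\end{lemma}

We first deduce the theorem from the lemmas.

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\alpha$ as in Lemma \ref{L3}, and $c_0$ with $S(c_0)\ne0$. By (\ref{far}), $S$ has compact support, so it is not convex. Lemma \ref{L2} now gives (i).

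For (ii), let $w$ be a critical point of $J$ on the whole of $X$. Then $w\in\Sigma$ and $\int F_w\,dx=0$, so the solution (\ref{sol}) is $u=\alpha\cdot x+w$, with $w$ bounded. For test functions $\xi$ supported in $\Omega$ we have $I_\Omega(u+\xi)-I_\Omega(u)=J(w+\xi)-J(w)$. By (\ref{dense}), $u$ can be minimising only if $J(w)=\inf_XJ$. It is thus enough to find a critical point of $J$ which is not a global minimum.

The constants $\pm c_1$ are critical points at level zero. If $S(c_0)<0$, either of them will do. Suppose that $S(c_0)>0$. Then $|c_0|<c_1$, and every path $\gamma$ in $X$ from $-c_1$ to $c_1$ meets $\{m=c_0\}$. Therefore
\[
d:=\inf_\gamma\max_\gamma J\ge S(c_0)>0=J(\pm c_1).
\]
By the mountain pass theorem \cite{AR}, $d$ is a critical value provided that every sequence $w_k$ with $J(w_k)\to d$ and $J'(w_k)\to0$ has a convergent subsequence.

For such a sequence write $w_k=m(w_k)+v_k$. Then $v_k-KF_{w_k}\to0$ in $X_0$. Since $K$ is compact and $V_u$ is bounded, a subsequence of $v_k$ converges in $X_0$ and almost everywhere on $B$. Suppose that $|m(w_k)|\to\infty$ along it. Then $F_{w_k}$ and $V(\alpha\cdot x+w_k,x)$ tend to zero in $L^2(B)$ by dominated convergence. This gives $v_k\to0$ and $J(w_k)\to0$, which contradicts $d>0$. So a further subsequence of $w_k$ converges. Thus there is a critical point at level $d>J(c_1)$, and (ii) follows.
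\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Let $w\in\Sigma$ and let $u$ be the solution (\ref{sol}). The Hessian of $J$ at $w$ is $Q_u$. By stability and (\ref{dense}), $Q_u\ge0$ on all of $X$.

We claim that $Q_u$ is positive definite on $X_0$. Suppose that $\xi\in X_0$ and $Q_u(\xi)=0$. Then also $Q_u(|\xi|)=0$, so both $\xi$ and $|\xi|$ lie in the kernel of the non-negative form $Q_u$ on $X$. They are therefore weak solutions of $\Delta\zeta+V_{uu}(u,x)\zeta=0$ on $\R^2$, and in particular continuous. By Harnack's inequality, $|\xi|$ is either identically zero or everywhere positive. In the second case $\xi$ has constant sign, which contradicts $m(\xi)=0$. This proves the claim.

The derivative in $v$ of the map $(c,v)\mapsto v-KF_{c+v}$ is the operator on $X_0$ which represents $Q_u$. It is a compact perturbation of the identity and is injective, so it is invertible. By the implicit function theorem, $\Sigma$ is locally a $C^1$ graph over the $c$-axis. The projection $m:\Sigma\to\R$ is also proper, because $\Sigma$ is closed and the functions $KF_w$ lie in a compact subset of $X_0$. So $m$ is a finite covering, and by (\ref{far}) it has one sheet.

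Thus $\Sigma$ is a single $C^1$ curve $c\mapsto w_c$ with $m(w_c)=c$, and $S(c)=J(w_c)$. Denote $dw_c/dc$ by $\dot w_c$, so that $\dot w_c-1\in X_0$. The derivative $J'(w_c)$ vanishes on $X_0$ for all $c$, and hence so does $J''(w_c)[\dot w_c,\cdot\,]$. It follows that
\[
S'(c)=J'(w_c)[1],\qquad S''(c)=J''(w_c)[\dot w_c,1]=J''(w_c)[\dot w_c,\dot w_c]\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
The averaging below plays the role of the volume comparison in \cite{Cr}. Put $\mathcal V=\int V\,du\,dx$. On constant functions, $J(c)=-\int_BV(\alpha\cdot x+c,x)\,dx$. So for every $\alpha$,
\begin{equation}\label{avg}
\int_\R J(c)\,dc=-\mathcal V .
\end{equation}

Suppose first that $\mathcal V\ge0$ and $S\equiv0$. Then $J(c)\ge S(c)=0$, and (\ref{avg}) forces $J(c)=0$ for all $c$. Every constant $c$ is then a minimiser on $\{m=c\}$, so $KF_c=0$. Since $K$ is injective, $V_u(\alpha\cdot x+c,x)=0$ for all $c$ and $x$. Hence $V\equiv0$, a contradiction.

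Suppose now that $\mathcal V<0$ and $\alpha\neq0$. Let $w=c+v$ be a minimiser on $\{m=c\}$, and put
\[
Z_c=\{x\in B:\ |\alpha\cdot x+c|\le M+C_1\}.
\]
This set lies in a strip of width $2(M+C_1)/|\alpha|$, so
\[
|Z_c|\le C/|\alpha|,\qquad \int_\R|Z_c|\,dc=2(M+C_1)|B| .
\]
As $|v|\le C_1$, the functions $F_w$, $V(\alpha\cdot x+w,x)$ and $V(\alpha\cdot x+c,x)$ all vanish outside $Z_c$. Then (\ref{sup}) gives the better bound $|v|\le C|\alpha|^{-1/2}$. Therefore
\[
S(c)\ge-\int_BV(\alpha\cdot x+c+v,x)\,dx\ge J(c)-C|\alpha|^{-1/2}|Z_c| .
\]
Integrating and using (\ref{avg}), we obtain
\[
\int_\R S(c)\,dc\ge-\mathcal V-C|\alpha|^{-1/2},
\]
which is positive for large $|\alpha|$.
\end{proof}

The following example is a variant of the one in \cite[\S4]{BM}.

\begin{example}\label{E2}
\emph{There is a compactly supported $V\not\equiv0$ for which all entire solutions of slope zero are minimising.}

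Take non-zero functions $\varphi\in C_c^\infty(\R)$ and $\chi\in C_c^\infty(B)$ with $\int\varphi=0$. For small $\delta>0$ the graphs of $u_c=c+\delta\varphi(c)\chi(x)$ foliate $\R^3$. Define $f$ by $f(u_c(x),x)=-\delta\varphi(c)\Delta\chi(x)$. For each $x$,
\[
\int f(u,x)\,du=-\delta\,\Delta\chi(x)\int\varphi(c)\big(1+\delta\varphi'(c)\chi(x)\big)\,dc=0 .
\]
So $f=V_u$ for a compactly supported $V\not\equiv0$, and $V_{uu}=O(\delta)$. The functions $u_c$ solve (\ref{eq}), and they are minimising because they form a foliation.

By Liouville's theorem, any entire solution $u$ of slope zero differs by a constant from the logarithmic potential of $V_u(u,x)$. It therefore has the form (\ref{sol}) with $\alpha=0$ and $w\in\Sigma$. For small $\delta$, (\ref{sup}) shows that $v\mapsto KF_{c+v}$ is a contraction in the supremum norm. Its unique fixed point is $\delta\varphi(c)\chi$, so $u$ is one of the $u_c$.
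\end{example}

\section{Discussion and open problems}

Theorem \ref{T1} reduces the minimality of all solutions to the positivity of one linear operator. The reason is that a solution with sufficiently rapid growth can follow, outside a set of small measure, the values of $u$ at which $V_{uu}$ is nearly largest. The problem changes once the growth is restricted. For compactly supported potentials, Theorem \ref{T2} shows that linear growth suffices to detect instability in the plane. Example \ref{E1} shows that no fixed degree suffices in higher dimensions. It would be interesting to characterise, for $n\ge3$, the potentials whose solutions of linear growth are all minimising.

The proof of Theorem \ref{T2} uses compact support in $u$ through (\ref{far}). If $V$ is periodic in $u$ and compactly supported in $x\in\R^2$, with $V_u\not\equiv0$, Theorem \ref{T1} and its Corollary still give an unstable entire solution of polynomial growth. We do not know whether there is one of linear growth.

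Finally, we have not settled the periodic foliation problem for large potentials. In view of Remark \ref{R2}, the question is whether Theorem \ref{T3} remains true without the bound on $A_{n+4}$. The counterexamples for minimal hypersurfaces in \cite{Ng} can be taken arbitrarily close to a flat metric, so the two problems already differ at the local level.

\end{document}
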